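\documentclass[12pt,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oV}{{\mathbb V}}
\newcommand{\oG}{{\mathbb G}}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of asymptotic commutativity for twist deformed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soloviev proved that the smeared (anti)commutator of two twist deformed
Wightman fields with opposite deformation matrices decays in every
spacelike direction at a rate set by the test function. We give an
elementary proof of this theorem, with the same constant in the
exponent. In the commutator, the twist translates the relative
coordinate by $\theta K$, where $K$ is the mean of the initial and final
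momenta. After one cutoff in position and one in momentum, the
commutator therefore vanishes exactly, and only two tails of the
undeformed test function remain to be estimated. The argument also
yields wedge locality and rapid spacelike decay for arbitrary Schwartz
test functions.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Noncommuting spacetime coordinates,
$[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}$, limit the extent to which
quantum fields can be localized~\cite{DFR}. This limitation can be
studied without choosing a model, by starting from a Wightman theory and
twisting the tensor product of its test functions~\cite{S08,GL2}. The
resulting fields $\phi^\theta$ violate microcausality. Grosse and
Lechner~\cite{GL1,GL2} found, however, that $\phi^\theta$ and
$\phi^{-\theta}$ still commute when they are smeared over a suitable pair
of opposite wedges. Operator-algebraic versions of this result are given
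in~\cite{BS,BLS,L11}.

The main result of Soloviev's paper~\cite{S13}, its Theorem~2, concerns
all the spacelike directions. It states that the commutator of
$\phi^\theta$ and $\phi^{-\theta}$, smeared with an entire function that
decreases like $e^{-a|x|^\rho}$, inherits this decrease away from the
light cone, provided $\rho$ is not too large. This is the estimate by
which~\cite{S13} establishes asymptotic commutativity in the sense
of~\cite{FS}. Its proof, the only one we know of, controls the twisted
test function in Gelfand-Shilov spaces. It uses the Fourier isomorphisms
of these spaces with their exact type constants, a multiplier lemma for
exponentials of quadratic forms, and a convolution estimate for
distributions supported in a cone. A further step, in a space with mixed
decay conditions, is needed to reach all the admissible states.

We prove the same theorem without these tools, and without estimating
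the decay of any twisted function. Our starting point is that the twist
in the commutator is a translation of the relative coordinate by
$\theta K$, for a single momentum variable $K$. Suppose the test function
is centered at a distance $R$ from the light cone. We cut it off at a
distance slightly less than $R$ from its center, and then remove the
momenta $K$ larger than a small multiple of $R$. The twist cannot carry
what is left to the light cone, so this part contributes zero. The
discarded parts are a position tail and a momentum tail of the original
function, and temperedness is all that is needed to handle them.

Several ingredients are known. The reduction of the deformed commutator
to the undeformed one is taken from~\cite{GL2,S13}. The description of
the twist of one field as a momentum-dependent translation is used in
those papers and underlies warped convolutions. The sum of the initial
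and final momenta already occurs in the formal computation following
Lemma~2.3 of~\cite{BS}. Truncating a test function at a radius
proportional to the separation is a familiar device of Haag-Ruelle
theory~\cite{J}, and the contour shift in Sec.~\ref{S4} is the classical
one~\cite{GS3}. What we add is the use of the single variable $K$ to
obtain exact vanishing, and the resulting reduction to two tails. Every
step is proved below from the Wightman axioms and the definition of the
deformed fields.

Section~\ref{S2} fixes the notation and rewrites the commutator.
Section~\ref{S3} contains the vanishing lemma and, as a by-product, wedge
locality. The main theorem is proved in Sec.~\ref{S4}, and
Sec.~\ref{S5} summarizes what the argument uses.

\section{Twist deformation of the commutator}\label{S2}

We write $S$ for the Schwartz space and $|\cdot|$ for the Euclidean norm.
Momenta carry lower indices, so that $p\cdot x=p_\mu x^\mu$,
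$(\theta q)^\mu=\theta^{\mu\nu}q_\nu$, and
$p\theta q=p\cdot\theta q$. The matrix $\theta$ is real and
antisymmetric. The Fourier transform is
$\hat F(k)=\int F(z)e^{ik\cdot z}dz$.

Let $\phi_\iota$ be the field components of a Wightman theory with
Hilbert space $\mathcal H$ and vacuum $\Omega$. The vectors
\begin{equation}
\Phi_{\iota_1\dots\iota_n}(g)=\int g(y_1,\dots,y_n)\,
\phi_{\iota_1}(y_1)\cdots\phi_{\iota_n}(y_n)\Omega\,dy
\notag
\end{equation}
depend continuously on $g\in S(\oR^{4n})$~\cite{SW,J}. On their linear
span $D$, the deformed fields~\cite{S08,GL2} are defined by
\begin{equation}
\phi^\theta_\iota(f)\Phi_{\iota_1\dots\iota_n}(g)
=\Phi_{\iota\iota_1\dots\iota_n}(f\otimes_\theta g),\qquad
\widehat{f\otimes_\theta g}\,(p,q)
=e^{-\frac i2p\theta Q}\hat f(p)\hat g(q),
\label{2.1}
\end{equation}
where $Q=q_1+\dots+q_n$. The vacuum is included as the case $n=0$, with
$Q=0$.

From now on we fix $\iota_1,\dots,\iota_n$ and abbreviate
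$\Phi_{\iota_1\dots\iota_n}(g)$ to $\Phi(g)$. We also fix two components
$\phi_\iota$ and $\phi_{\iota'}$ that commute or anticommute at spacelike
separation, and we use $[\cdot,\cdot]$ for the corresponding bracket.
Points of $\oR^{8+4n}$ are written $z=(\xi,y)$ with
$\xi=(\xi_1,\xi_2)\in\oR^4\times\oR^4$, and the conjugate variable is
$k=(p_1,p_2,q)$. The identity
\begin{equation}
U(f_1\otimes f_2\otimes g)
=[\phi_\iota(f_1),\phi_{\iota'}(f_2)]\,\Phi(g)
\notag
\end{equation}
defines a continuous linear map $U\colon S(\oR^{8+4n})\to\mathcal H$.
Locality means that $U(F)=0$ whenever $\supp F$ is disjoint from
$\oV\times\oR^{4n}$, where
\begin{equation}
\oV=\{\xi\in\oR^8\colon(\xi_1-\xi_2)^2\ge0\}.
\notag
\end{equation}

Apply~\eqref{2.1} twice to each ordering of $\phi^\theta_\iota(f_1)$ and
$\phi^{-\theta}_{\iota'}(f_2)$. In both cases
$\hat f_1(p_1)\hat f_2(p_2)\hat g(q)$ is multiplied by a phase, and the
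two phases agree because antisymmetry gives
\begin{equation}
p_1\theta(p_2+Q)-p_2\theta Q=p_1\theta Q-p_2\theta(p_1+Q)
=(p_1-p_2)\theta K,
\notag
\end{equation}
where
\begin{equation}
K=Q+\tfrac12(p_1+p_2).
\label{2.2}
\end{equation}
Let $T$ be the continuous operator on $S$ that multiplies $\hat F$ by
$e^{-\frac i2(p_1-p_2)\theta K}$, and put $U^\theta=U\circ T$. Then
\begin{equation}
[\phi^\theta_\iota(f_1),\phi^{-\theta}_{\iota'}(f_2)]\,\Phi(g)
=U^\theta(f_1\otimes f_2\otimes g).
\label{2.3}
\end{equation}

\section{Exact vanishing and wedge locality}\label{S3}

For a smooth function $\chi$ on $\oR^4$ that is bounded together with its
derivatives, let $\Pi_\chi$ denote the operator that multiplies $\hat F$
by $\chi(K)$.

\begin{lemma}\label{L1}
Let $F\in S(\oR^{8+4n})$ vanish whenever $\xi_1-\xi_2$ lies outside a set
$A\subset\oR^4$. If the closure of $A-\theta\supp\chi$ consists of
spacelike vectors, then $U^\theta(\Pi_\chi F)=0$.
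\end{lemma}

{\it Proof.} Use the coordinates $r=\xi_1-\xi_2$ and
$X=(\xi_1+\xi_2)/2$, whose conjugates are $p=(p_1-p_2)/2$ and
$P=p_1+p_2$. The multiplier of $T$ is $e^{-ip\theta K}$, and $K=Q+P/2$
does not depend on $p$. Hence, if a tilde denotes the Fourier transform
in $(X,y)$ only,
\begin{equation}
\widetilde{T\Pi_\chi F}\,(r,P,q)=\chi(K)\,\tilde F(r+\theta K,P,q).
\label{3.1}
\end{equation}
For $r\notin A-\theta\supp\chi$, the right-hand side is zero for all
$(P,q)$. Thus $r$ is spacelike on the support of $T\Pi_\chi F$, and
locality gives $U(T\Pi_\chi F)=0$. The lemma is proved.

\medskip

The next theorem is not needed in Sec.~\ref{S4}. We include it because it
follows at once from Lemma~\ref{L1}. Let $\bar V^+$ be the closed forward
cone. Each wedge $\mathrm W_\theta$ associated with a matrix $\theta$
in~\cite{S13} is an open convex cone of spacelike vectors and satisfies
$-\theta\bar V^+\subset\overline{\mathrm W}_\theta$. These are the only
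properties that matter.

\begin{theorem}\label{T1}
{\rm (Theorem~4.5 of~\cite{GL2}, Theorem~1 of~\cite{S13})}
Let $\mathrm W$ be an open convex cone of spacelike vectors with
$-\theta\bar V^+\subset\overline{\mathrm W}$. If $f_1,f_2\in S(\oR^4)$
are supported in $\mathrm W$ and $-\mathrm W$ respectively, then
$[\phi^\theta_\iota(f_1),\phi^{-\theta}_{\iota'}(f_2)]$ vanishes on $D$.
\end{theorem}

{\it Proof.} By continuity we may take the supports to be compact. Then
$A=\supp f_1-\supp f_2$ is a compact subset of $\mathrm W$. Choose $\chi$
equal to 1 near $\bar V^+$ and supported in its
$\varepsilon$-neighborhood. By the spectrum condition, only momenta with
$Q\in\bar V^+$ and $Q+p_1+p_2\in\bar V^+$ contribute to $U$, and hence to
$U^\theta$. Their mean $K$ also lies in $\bar V^+$, so
$U^\theta=U^\theta\circ\Pi_\chi$. For small $\varepsilon$, the set
$A-\theta\supp\chi$ is contained in $A'+\overline{\mathrm W}$ with
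$A'\subset\mathrm W$ compact. This sum is a closed subset of $\mathrm W$,
so Lemma~\ref{L1} applies to $F=f_1\otimes f_2\otimes g$. The theorem is
proved.

\section{Asymptotic commutativity}\label{S4}

Fix $\rho>0$. For $x\in\oR^8$ put
\begin{equation}
|x|_\rho=\Bigl(\sum_j|x^{(j)}|^\rho\Bigr)^{1/\rho},\qquad
d(x)=\inf_{\xi\in\oV}|x-\xi|_\rho,
\notag
\end{equation}
where the sum runs over the eight components. Thus
$|x|_\rho^\rho=|x_1|_\rho^\rho+|x_2|_\rho^\rho$ for $x=(x_1,x_2)$. We
measure the size of a function on a set $E$ by
\begin{equation}
s_N(F;E)=\max_{|\kappa|\le N}\,\sup_{z\in E}\,
(1+|z|)^N|\partial^\kappa F(z)|,
\notag
\end{equation}
and we omit $E$ when it is the whole space. Let
$F_x(\xi,y)=F(\xi-x,y)$. Since $U^\theta$ is continuous on $S$, there are
$C$ and $M$ such that
\begin{equation}
\|U^\theta(F_x)\|\le C(1+|x|)^M s_M(F)\qquad
\text{for all $F\in S$ and $x\in\oR^8$}.
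\label{4.1}
\end{equation}
The following lemma says that, far from $\oV$, only the tails of $F$ and
$\hat F$ enter this bound.

\begin{lemma}\label{L2}
For each $t\in(0,1)$ there are $\delta>0$, $N\ge M$, and $C$ such that,
for all $F\in S(\oR^{8+4n})$ and all $x$ with $R=d(x)\ge1$,
\begin{equation}
\|U^\theta(F_x)\|\le C(1+|x|)^M\Bigl[s_N\bigl(F;\,|\xi|_\rho\ge tR\bigr)
+s_N\bigl(\hat F;\,|k|\ge\delta R\bigr)\Bigr].
\label{4.2}
\end{equation}
\end{lemma}

{\it Proof.} Take $\psi\in C_0^\infty(\oR^8)$ equal to 1 for
$|\xi|_\rho\le t$ and supported in $\{|\xi|_\rho<1\}$. Take
$\chi\in C_0^\infty(\oR^4)$ equal to 1 near the origin, with support so
small that
\begin{equation}
|(\xi_1-\theta K,\,\xi_2)|_\rho<1\qquad
\text{for $\xi\in\supp\psi$, $K\in\supp\chi$}.
\label{4.3}
\end{equation}
Choose $\delta>0$ so that $\chi(K)=1$ for $|k|\le\delta$. Put
$\psi_R(\xi)=\psi(\xi/R)$ and $\Pi_R=\Pi_{\chi(\cdot/R)}$, and split
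\begin{equation}
F=\Pi_R\psi_RF+\Pi_R(1-\psi_R)F+(1-\Pi_R)F.
\label{4.4}
\end{equation}

The first term contributes zero to $U^\theta(F_x)$. Indeed, $\Pi_R$
commutes with translations, and we can apply Lemma~\ref{L1} to
$(\psi_RF)_x$ with $A=\{\xi_1-\xi_2\colon\xi\in x+R\supp\psi\}$.
By~\eqref{4.3}, each point of the compact set $A-R\,\theta\supp\chi$ has
the form $\xi_1'-\xi_2'$ with $|\xi'-x|_\rho<R=d(x)$, and so it is
spacelike.

To the other two terms we apply~\eqref{4.1}. Each derivative of
$\psi(\xi/R)$ and of $\chi(K/R)$ is bounded uniformly in $R\ge1$, and the
Fourier transformation and its inverse are continuous on $S$. Hence there
are $N\ge M$ and $C$, independent of $R$ and $F$, such that
\begin{align*}
s_M\bigl(\Pi_R(1-\psi_R)F\bigr)&\le C\,s_N\bigl((1-\psi_R)F\bigr)
\le C^2s_N\bigl(F;\,|\xi|_\rho\ge tR\bigr),\\
s_M\bigl((1-\Pi_R)F\bigr)&\le C\,s_N\bigl((1-\chi(K/R))\hat F\bigr)
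\le C^2s_N\bigl(\hat F;\,|k|\ge\delta R\bigr).
\end{align*}
This proves the lemma.

\medskip

We can now introduce the test functions of~\cite{S13}. Let $\sigma>1$ and
$\sigma'=\sigma/(\sigma-1)$. The space $W^\sigma_\rho(\oR^8)$ consists of
the entire functions $f$ for which
\begin{equation}
\|f\|_{a,b}=\sup_{\xi,\tau\in\oR^8}|f(\xi+i\tau)|\,
e^{a|\xi|_\rho^\rho-b|\tau|_\sigma^\sigma}
\notag
\end{equation}
is finite for some $a,b>0$. The space $W^\sigma(\oR^{4n})$ consists of
the entire functions $g$ such that
$|g(y+i\tau)|\le C_m(1+|y|)^{-m}e^{B|\tau|^\sigma}$ for some $B$ and all
$m$. Both spaces lie in $S$ by Cauchy's inequalities. For
$\Psi\in\mathcal H$ and $\Phi=\Phi(g)$, let $u_{\Psi,\Phi}$ be the
distribution
$\langle\Psi,[\phi^\theta_\iota(\xi_1),\phi^{-\theta}_{\iota'}(\xi_2)]
\Phi\rangle$. By~\eqref{2.3},
\begin{equation}
(u_{\Psi,\Phi}*f)(x)=\langle\Psi,U^\theta(F_x)\rangle,\qquad
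\text{where}\quad F(\xi,y)=f(-\xi)g(y).
\label{4.5}
\end{equation}

\begin{theorem}\label{T2}
{\rm (Theorem~2 of~\cite{S13})}
Let $\Phi=\Phi(g)$ with $g\in W^\sigma(\oR^{4n})$, let $0<\rho<\sigma'$,
and let $\oG\subset\oR^8$ be a closed cone with $\oG\cap\oV=\{0\}$. Put
$d_{\oG,\oV}=\inf\{d(x)\colon x\in\oG,\ |x|_\rho=1\}$. For any $b>0$ and
$0<\bar a<a$ there is a constant $C$ such that
\begin{equation}
|(u_{\Psi,\Phi}*f)(x_1,x_2)|\le C\,\|\Psi\|\,\|f\|_{a,b}
\exp\bigl\{-\bar a\,d_{\oG,\oV}^\rho
\bigl(|x_1|_\rho^\rho+|x_2|_\rho^\rho\bigr)\bigr\}
\label{4.6}
\end{equation}
for all $(x_1,x_2)\in\oG$, all $\Psi\in\mathcal H$, and all
$f\in W^\sigma_\rho(\oR^8)$ with $\|f\|_{a,b}<\infty$.
\end{theorem}

{\it Proof.} Fix $\bar a<a_1<a_2<a$, and take $\delta$ and $N$ from
Lemma~\ref{L2} with $t=(a_1/a_2)^{1/\rho}$. We estimate the two tails of
the function $F$ in~\eqref{4.5}. The constants below do not depend on
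$f$, $\Psi$, $x$, or $R$.

Cauchy's inequalities on polydiscs of radius 1 give, for $|\kappa|\le N$,
\begin{equation}
(1+|\xi|)^N|\partial^\kappa f(\xi)|
\le C\|f\|_{a,b}(1+|\xi|)^N\prod_je^{-a(|\xi^{(j)}|-1)_+^\rho}
\le C'\|f\|_{a,b}\,e^{-a_2|\xi|_\rho^\rho}.
\notag
\end{equation}
Since $g\in S$, it follows that
\begin{equation}
s_N\bigl(F;\,|\xi|_\rho\ge tR\bigr)\le C\|f\|_{a,b}\,e^{-a_1R^\rho}
\qquad(R\ge0).
\label{4.7}
\end{equation}

Next, there is a $B>0$, depending only on $b$, $\sigma$, and $g$, such
that $|F(z+i\tau)|\le C_m\|f\|_{a,b}(1+|z|)^{-m}e^{B|\tau|^\sigma}$ for
all $m$. We may therefore shift the contour in the Fourier integral by
any imaginary vector $i\tau$. For $|\kappa|\le N$ this gives
\begin{equation}
|\partial^\kappa\hat F(k)|
=\Bigl|\int(z+i\tau)^\kappa F(z+i\tau)e^{ik\cdot z-k\cdot\tau}dz\Bigr|
\le C\|f\|_{a,b}(1+|\tau|)^Ne^{-k\cdot\tau+B|\tau|^\sigma}.
\notag
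\end{equation}
Take $\tau$ in the direction of $k$, with $B|\tau|^{\sigma-1}=|k|/2$. The
exponent becomes $-|k||\tau|/2$, which is a negative multiple of
$|k|^{\sigma'}$. Half of it absorbs the powers of $|k|$ and $|\tau|$, so
for some $c>0$,
\begin{equation}
s_N\bigl(\hat F;\,|k|\ge\delta R\bigr)\le C\|f\|_{a,b}\,e^{-cR^{\sigma'}}.
\label{4.8}
\end{equation}

Inserting~\eqref{4.7} and~\eqref{4.8} into Lemma~\ref{L2}, we obtain
\begin{equation}
\|U^\theta(F_x)\|\le C\|f\|_{a,b}(1+|x|)^M
\Bigl(e^{-a_1d(x)^\rho}+e^{-c\,d(x)^{\sigma'}}\Bigr)
\label{4.9}
\end{equation}
when $d(x)\ge1$. For $d(x)<1$, the same bound follows from~\eqref{4.1}
and from~\eqref{4.7} with $R=0$. Because $\rho<\sigma'$, the second
exponential is at most a constant times the first. On $\oG$ we have
$d(x)\ge d_{\oG,\oV}|x|_\rho$ by homogeneity, and $d_{\oG,\oV}>0$ by
compactness. Lowering $a_1$ to $\bar a$ therefore absorbs the factor
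$(1+|x|)^M$, and~\eqref{4.6} follows from~\eqref{4.5}. The theorem is
proved.

\begin{remark}\label{R1}
{\rm The hypothesis $\rho<\sigma'$ was used only to compare the two
exponentials in~\eqref{4.9}, which itself holds for all $\rho>0$ and
$\sigma>1$. For example, the choice $\rho=\sigma=2$, excluded in
Theorem~\ref{T2}, gives Gaussian decay in $\oG$ with some positive
constant in the exponent.}
\end{remark}

\begin{remark}\label{R2}
{\rm Lemma~\ref{L2} requires no analyticity. For any Schwartz function
$F$, both tails in~\eqref{4.2} decrease faster than every power of $1/R$.
Hence, for all $f\in S(\oR^8)$, $\Phi\in D$, and $\Psi\in\mathcal H$, the
function $u_{\Psi,\Phi}*f$ decreases in $\oG$ faster than every power of
$1/|x|$.}
\end{remark}

\section{Conclusion}\label{S5}

The asymptotic commutativity of $\phi^\theta$ and $\phi^{-\theta}$ rests
on the translation formula~\eqref{3.1} and the splitting~\eqref{4.4}. The
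only properties of the undeformed theory that enter the estimate are
locality and temperedness. The Gelfand-Shilov conditions serve only to
bound the tails of an undeformed test function, and the restriction
$\rho<\sigma'$ says that the momentum tail is the smaller of the two.
When the spectrum condition is used in place of the cutoffs, the same
formula gives wedge locality.

The opposite signs of the deformation matrices are essential to the
argument. For equal signs, the two orderings carry different phases and
\eqref{2.3} is not available. We make no claim about that case, or about
the cluster estimates in Theorem~3 of~\cite{S13}, which are a separate
result.

\end{document}
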